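\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\H{\mathbb{H}}
\def\eps{\varepsilon}
\def\bn{\mathbf{n}}
\def\bz{\mathbf{z}}
\def\bxi{\boldsymbol{\xi}}
\newcommand{\pb}[1]{#1^*\langle\cdot,\cdot\rangle}
\newcommand{\od}{\mathrm{Int}\,D^2}

\title{A Short Construction of the Hyperbolic Plane in $\E^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Borrelli, Denis, Lazarus, Theilli\`ere and Thibert have shown that the Poincar\'e disk has a $C^1$ isometric embedding in $\E^3$ which extends to the closed disk as a H\"older map of every exponent below~$1$, with a limit curve of Hausdorff dimension~$1$. We give a short proof that uses only calculus. It rests on a corrugation whose profile is a single plane curve, subject to no periodicity or average condition and valid for all amplitudes. This corrugation shortens chords by at most an arbitrarily small proportion, so injectivity survives in the limit. The resulting map has a Lipschitz inverse, its limit set is a round circle, and it can be given any modulus of continuity weaker than Lipschitz.
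\end{abstract}

\tableofcontents

\section{Introduction}

By theorems of Hilbert~\cite{hilbert} and Efimov~\cite{efimov}, no $C^2$ surface in Euclidean space $\E^3$ is isometric to the hyperbolic plane $\H^2$. The work of Nash~\cite{nash} and Kuiper~\cite{kuiper} shows that this obstruction disappears in class $C^1$. One may then ask what a $C^1$ isometric embedding $f:\H^2\to\E^3$ can look like at infinity. A first invariant is its \emph{limit set}, made of the limits of $f(p_n)$ along sequences $(p_n)$ that leave every compact subset of $\H^2$. Kuiper gave an example where this set is empty. In codimension at least two, Nash's construction can preserve the limit set of a strictly short embedding; see De Lellis~\cite[Theorem~2.1.4]{delellis}.

Let $D^2$ be the closed unit disk, and identify $\H^2$ with $\od$ endowed with the metric
\[
h=\frac{4(dx^2+dy^2)}{(1-x^2-y^2)^2}.
\]
The purpose of this note is to give a short, self-contained proof of the main theorem of Borrelli, Denis, Lazarus, Theilli\`ere and Thibert.

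\begin{thm}[{\cite[Theorem 1]{BDLTT}}]\label{thm:main}
Some $C^1$ isometric embedding of $\H^2$ in $\E^3$ extends to a map $f_\infty:D^2\to\E^3$ that is $\beta$-H\"older for all $0<\beta<1$, and has for limit set a closed curve of Hausdorff dimension~$1$.
\end{thm}

The argument yields a more precise statement. We write $f_0(x,y)=(x,y,0)$ for the flat disk.

\begin{thm}\label{thm:precise}
Let $\omega:\,]0,2]\to\,]0,+\infty[$ be nondecreasing, with $\omega(t)/t\to+\infty$ as $t\to0$. There is a continuous map $f_\infty:D^2\to\E^3$, equal to $f_0$ on $\partial D^2$, which is $C^1$ and $h$-isometric on $\od$ and satisfies, for all $p\neq q$ in $D^2$,
\begin{equation}\label{eq:two-sided}
\tfrac12\|q-p\|\;\leq\;\|f_\infty(q)-f_\infty(p)\|\;\leq\;\|q-p\|+\omega(\|q-p\|).
\end{equation}
\end{thm}

\noindent
The growth condition on $\omega$ cannot be weakened. Indeed, \eqref{eq:two-sided} gives $\|df_\infty\|\leq1+\liminf_{t\to0}\omega(t)/t$, while $\|df_\infty\|=2/(1-x^2-y^2)$ is unbounded.

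\paragraph{One profile for all amplitudes.}
Like Nash and Kuiper, we lengthen a map $f$ by successive corrugations. A corrugation of amplitude $a$ in the direction of a linear form $\ell$ is usually required to add $a^2\,\ell\otimes\ell$ to the induced metric, up to an arbitrarily small error. This calls for a family of periodic profiles depending on the amplitude. In~\cite{CDS,MT,BDLTT} the family is found by inverting a Bessel function. Fixed trigonometric profiles, as in~\cite{CHI}, avoid the inversion but are accurate only for small amplitudes.

We ask for less: the corrugation must add $\gamma\,\ell\otimes\ell$ for \emph{some} function $\gamma$ between $a^2$ and $2a^2$, again up to a small error. Any plane curve of unit speed that stays in a tiny square and never moves to the left is then a suitable profile, whatever the amplitude (Lemma~\ref{lem:metric}).

\paragraph{Keeping the surface embedded.}
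In~\cite{BDLTT}, the turning angle of every corrugation has to be kept below $\pi/2$, which takes two-sided bounds on the intermediate metrics. A local-to-global argument then shows that each map is injective, and the injectivity of the limit is referred to~\cite[I, \S10]{kuiper}. Here all of this is replaced by one scalar product. Since the profile never moves to the left, a corrugation can shorten the chords of the surface only by an arbitrarily small proportion (Lemma~\ref{lem:chords}). The lower bound in~\eqref{eq:two-sided} therefore holds at every step and passes to the limit.

\paragraph{Leaving the boundary fixed.}
The construction of~\cite{BDLTT} corrugates up to the boundary. It needs a sequence of bounded metrics increasing to $h$, and it is carried out on an annulus, the center being left to other references. We start from the flat disk, use Cartesian coordinates and aim directly at $h$, with corrugations supported in $\od$. The boundary circle never moves, so there is no Hausdorff dimension to estimate.

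\paragraph{Relation to earlier work.}
The iteration, the removal of a fraction of the metric defect at a time, and the use of compact supports on an open manifold are due to Nash~\cite{nash}. Combining a normal wave with a tangential correction is Kuiper's idea~\cite{kuiper}; see also~\cite[\S3.3]{gromov}. Our vector field $\bxi$ is the one used in~\cite{CDS}, and the closest formula to our~\eqref{eq:F} that we know is that of~\cite{CHI}. Three fixed directions appear in~\cite{CDS,BJLT,BDLTT}. From~\cite{BDLTT} we take the updating of the defect after each corrugation, and the idea of getting H\"older regularity from a small displacement with a controlled derivative. Taylor expansions are used to preserve embeddedness in~\cite{DIS}. What we believe to be new is the monotone profile with its inexact gain, together with the chord estimate that it provides.

One could also derive Theorem~\ref{thm:main} from a Nash--Kuiper theorem for open manifolds with an error decaying fast at infinity, but this would move the whole construction into a citation. No result from the papers above is used in our proof. We do not address the theorems of~\cite{BDLTT} on the Gauss map, which concern the particular embedding built there.

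\section{The general strategy}\label{sec:strategy}

We first reduce Theorem~\ref{thm:precise} to the existence of a sequence of smooth maps with three properties. The sequence is built in Section~\ref{sec:proofs} from the corrugation of Section~\ref{sec:corrugation}.

\subsection{Admissible maps}

Norms are Euclidean norms or the associated operator norms, and maps that are smooth on $D^2$ are smooth up to the boundary. We fix $\omega$ as in Theorem~\ref{thm:precise}. For $f:D^2\to\E^3$ we put
\[
m(f):=\inf_{p\neq q}\frac{\|f(q)-f(p)\|}{\|q-p\|},
\qquad
[f]_\omega:=\sup_{p\neq q}\frac{\|f(q)-f(p)\|}{\omega(\|q-p\|)}.
\]
A smooth map with $m(f)>0$ is an immersion. Consider the three linear forms of norm one
\[
\ell_j:=\cos\tfrac{2\pi j}{3}\,dx+\sin\tfrac{2\pi j}{3}\,dy,\qquad j\in\Z/3\Z .
\]
No two of them are proportional, so the $\ell_j\otimes\ell_j$ form a basis of the symmetric bilinear forms on $\R^2$. For a smooth map $f$, we can thus define three smooth functions $\eta_j(f)$ on $\od$ by
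\[
h-\pb{f}=\sum_j\eta_j(f)\,\ell_j\otimes\ell_j .
\]
The indices of $\ell$ and $\eta$ are always read modulo $3$.

\begin{defn}
A smooth map $f:D^2\to\E^3$ is \emph{admissible} if $m(f)>\frac12$ and the three functions $\eta_j(f)$ are positive on $\od$.
\end{defn}

\noindent
The flat disk $f_0$ is admissible. Indeed $m(f_0)=1$, and $\eta_j(f_0)\geq2$ because $\sum_j\ell_j\otimes\ell_j=\frac32(dx^2+dy^2)$ and $h$ is a multiple of $dx^2+dy^2$ by a factor at least~$4$.

\subsection{Passing to the limit}

Let $K_k$ be the closed disk of radius $1-2^{-k}$ centered at the origin. Starting from $f_0$, we look for admissible maps $f_k$ such that, for every $k\geq1$:
\begin{enumerate}[label=$(P_{\arabic*})$]
\item\label{P1} $f_k=f_{k-1}$ on $\partial D^2$, and $[f_k-f_{k-1}]_\omega\leq2^{-k}$;
\item\label{P2} $\|df_k-df_{k-1}\|\leq\sqrt{\eta_k(f_{k-1})}+2^{-k}$ on $\od$;
\item\label{P3} on $K_k$, we have $\eta_k(f_k)\leq\frac45\,\eta_k(f_{k-1})$, and $\eta_j(f_k)\leq\frac{21}{20}\,\eta_j(f_{k-1})$ for all $j$.
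\end{enumerate}

\begin{prop}\label{prop:limit}
Such a sequence converges to a map $f_\infty$ with all the properties stated in Theorem~\ref{thm:precise}.
\end{prop}

\begin{proof}
By~\ref{P1} we have $\|f_k-f_{k-1}\|\leq2^{-k}\omega(2)$ on $D^2$. Hence $(f_k)$ converges uniformly to a continuous map $f_\infty$, which equals $f_0$ on $\partial D^2$ and satisfies $[f_\infty-f_0]_\omega\leq1$. This gives the upper bound in~\eqref{eq:two-sided}. The lower bound follows from $m(f_k)>\frac12$.

Let $K\subset\od$ be compact, so that $K\subset K_k$ for all large $k$. Three consecutive steps use each index modulo $3$ once. Since $\frac45\left(\frac{21}{20}\right)^2<\frac9{10}$, Property~\ref{P3} gives
\[
0<\eta_j(f_{k+3})\leq\tfrac9{10}\,\eta_j(f_k)\quad\text{on }K
\]
for all $j$ and all large $k$. So $\sup_K\eta_j(f_k)$ tends to $0$ geometrically. By~\ref{P2}, the differentials $df_k$ converge uniformly on $K$. Thus $f_\infty$ is $C^1$ on $\od$, and there $\pb{f_\infty}=\lim\pb{f_k}=h$.
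\end{proof}

\section{The corrugation process}\label{sec:corrugation}

\subsection{The profile}

Let $0<\eps\leq1$. For $N$ large enough, the graph of $x\mapsto\eps\sin(Nx)$ over $[0,\eps]$ has length greater than $2$. Take an arc of length $2$ of this graph and parametrize it by arc length, from left to right, as $s\mapsto(\tau(s),\sigma(s))$ with $s\in[-1,1]$. The functions $\sigma$ and $\tau$ are smooth, and all we shall use about them is that
\begin{equation}\label{eq:profile}
|\sigma|\leq\eps,\qquad|\tau|\leq\eps,\qquad\sigma'^2+\tau'^2=1,\qquad\tau'\geq0 .
\end{equation}

\subsection{The corrugated map}

Fix a smooth map $f:D^2\to\E^3$ with $m(f)>0$, a linear form $\ell$ of norm one, and a smooth function $a:D^2\to[0,+\infty[$. Let $\bn$ be a unit normal field of $f$, and let $\bxi$ be the tangent field along $f$ determined by
\[
\langle\bxi,df(v)\rangle=\ell(v)\qquad\text{for all }v\in\R^2 .
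\]
Both fields are smooth. So is the nonnegative function
\begin{equation}\label{eq:b}
b:=\frac{a^2}{1+\sqrt{1+a^2\|\bxi\|^2}},\qquad\text{which solves}\qquad 2b+b^2\|\bxi\|^2=a^2 .
\end{equation}

\begin{defn}
The \emph{corrugation} of $f$ with direction $\ell$, amplitude $a$ and size $\eps$ is the smooth map
\begin{equation}\label{eq:F}
F:=f+(\sigma\circ\ell)\,a\bn+(\tau\circ\ell)\,b\bxi .
\end{equation}
\end{defn}

\noindent
Note that $F=f$ wherever $a$ vanishes, and that the fields $a\bn$ and $b\bxi$ do not depend on $\eps$.

\subsection{Properties of the corrugation process}

In the two lemmas below, the constants implied by $O(\cdot)$ depend only on $f$, $\ell$ and $a$. They are independent of $\eps$ and of the points of $D^2$.

\begin{lemma}[Effect on the metric]\label{lem:metric}
We have $\|dF-df\|\leq a+O(\eps)$, and
\[
\pb{F}=\pb{f}+\gamma\,\ell\otimes\ell+O(\eps)
\]
for a function $\gamma$, depending on $\eps$, such that $a^2\leq\gamma\leq2a^2$.
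\end{lemma}

\begin{proof}
We write $\sigma',\tau'$ for $\sigma'\circ\ell,\tau'\circ\ell$. When we differentiate~\eqref{eq:F}, the derivatives of $a\bn$ and $b\bxi$ are multiplied by $\sigma$ and $\tau$, which are $O(\eps)$. Therefore
\[
dF=df+\bz\otimes\ell+O(\eps),\qquad\text{where}\quad\bz:=\sigma'a\bn+\tau'b\bxi .
\]
From~\eqref{eq:profile} and~\eqref{eq:b} we get
\[
\|\bz\|^2=a^2\sigma'^2+(a^2-2b)\tau'^2=a^2-2b\tau'^2\leq a^2 ,
\]
which proves the first claim. In particular $\bz$ is bounded independently of $\eps$. As $\langle\bz,df(v)\rangle=b\tau'\ell(v)$, the second claim holds with
\[
\gamma:=2b\tau'+\|\bz\|^2=a^2+2b\,\tau'(1-\tau').
\]
The bounds on $\gamma$ follow from $0\leq\tau'\leq1$ and $0\leq2b\leq a^2$.
\end{proof}

\begin{lemma}[Effect on chords]\label{lem:chords}
We have $m(F)\geq m(f)-O(\eps)$, and $[F-f]_\omega\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $p\neq q$ in $D^2$ and put $v:=q-p$. For a map $X$ defined on $D^2$, write $\Delta X:=X(q)-X(p)$. We abbreviate $\Delta(\sigma\circ\ell)$ and $\Delta(\tau\circ\ell)$ to $\Delta\sigma$ and $\Delta\tau$. Since $a\bn$ and $b\bxi$ are Lipschitz and $|\sigma|,|\tau|\leq\eps$,
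\begin{equation}\label{eq:chord}
\Delta F-\Delta f=\Delta\sigma\;(a\bn)(p)+\Delta\tau\;(b\bxi)(p)+O(\eps\|v\|).
\end{equation}
The disk is convex, so Taylor's formula gives $\Delta f=df_p(v)+O(\|v\|^2)$. Hence $\langle\bn(p),\Delta f\rangle=O(\|v\|^2)$ and $\langle\bxi(p),\Delta f\rangle=\ell(v)+O(\|v\|^2)$. Take the scalar product of~\eqref{eq:chord} with $\Delta f$. As $\Delta\sigma$ and $\Delta\tau$ are $O(\eps)$ and $\Delta f=O(\|v\|)$, we obtain
\[
\langle\Delta F,\Delta f\rangle=\|\Delta f\|^2+b(p)\,\Delta\tau\;\ell(v)+O(\eps\|v\|^2).
\]
Because $\tau$ is nondecreasing, $\Delta\tau\;\ell(v)\geq0$. Dividing by $\|\Delta f\|$, which is at least $m(f)\|v\|$, we find
\[
\|\Delta F\|\geq\|\Delta f\|-O(\eps\|v\|).
\]
This proves the first claim.

By~\eqref{eq:profile}, both $|\Delta\sigma|$ and $|\Delta\tau|$ are at most $2t$, where $t:=\min(\eps,\|v\|)$. Also $\eps\|v\|\leq2t$. So~\eqref{eq:chord} gives $\|\Delta F-\Delta f\|=O(t)$. Since $\omega(\|v\|)\geq\omega(t)$, it follows that
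\[
[F-f]_\omega=O\Big(\sup_{0<t\leq\eps}\frac{t}{\omega(t)}\Big),
\]
which tends to $0$ with $\eps$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:precise}}\label{sec:proofs}

\subsection{The sequence of maps}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
By Proposition~\ref{prop:limit}, it suffices to build, from an admissible map $f_{k-1}$, an admissible map $f_k$ satisfying \ref{P1}--\ref{P3}. Write $\eta_j$ for $\eta_j(f_{k-1})$. Choose a smooth function $\chi:D^2\to[0,1]$, equal to $1$ on $K_k$, with compact support $S\subset\od$. Let $f_k$ be the corrugation of $f_{k-1}$ with direction $\ell_k$, amplitude
\[
a:=\tfrac12\,\chi\sqrt{\eta_k}
\]
and size $\eps$. The function $a$, extended by zero outside $S$, is smooth because $\eta_k>0$ on $\od$. We have $f_k=f_{k-1}$ outside $S$. For $\eps$ small enough, Lemmas~\ref{lem:metric} and~\ref{lem:chords} give $m(f_k)>\frac12$, \ref{P1} and~\ref{P2}.

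Lemma~\ref{lem:metric} also gives
\[
\eta_k(f_k)=\eta_k-\gamma+e_k,\qquad\eta_j(f_k)=\eta_j+e_j\quad\text{for }j\not\equiv k \pmod 3,
\]
where $\frac14\chi^2\eta_k\leq\gamma\leq\frac12\chi^2\eta_k$, and the three errors $e_j$ are $O(\eps)$ and vanish outside $S$. Each $\eta_j$ has a positive minimum on the compact set $S$. So, for $\eps$ small enough, $|e_j|\leq\frac1{20}\eta_j$ on all of $\od$. Then
\[
\left(\tfrac12-\tfrac1{20}\right)\eta_j\leq\eta_j(f_k)\leq\tfrac{21}{20}\,\eta_j\qquad\text{for all }j,
\]
and $f_k$ is admissible. On $K_k$, where $\chi=1$, we have moreover $\eta_k(f_k)\leq\left(\frac34+\frac1{20}\right)\eta_k=\frac45\eta_k$. This is~\ref{P3}.
\end{proof}

\subsection{Regularity, embeddedness and limit set}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:precise} with $\omega(t)=t(2-\log t)$, which is positive and increasing on $]0,2]$. For every $0<\beta<1$, the ratio $(t+\omega(t))/t^\beta$ is bounded on $]0,2]$. Hence $f_\infty$ is $\beta$-H\"older on $D^2$.

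By~\eqref{eq:two-sided}, $f_\infty$ is a homeomorphism of $D^2$ onto its image. Its restriction to $\od$ is a $C^1$ isometric immersion, and is therefore a $C^1$ isometric embedding of $\H^2$.

Finally, a sequence leaves every compact subset of $\od$ exactly when all its cluster points lie on $\partial D^2$. As $f_\infty$ is continuous on the compact set $D^2$, the limit set is $f_\infty(\partial D^2)=f_0(\partial D^2)$. This is a round circle, hence a closed curve of Hausdorff dimension~$1$.
\end{proof}

\end{document}
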